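\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Des}{\mathcal{D}}

\begin{document}

\title{On reduced norms in the $K$-theory of division algebras}
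\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $K$ be a nonarchimedean local field of residue characteristic $p$, and let $D$ be a central division algebra over $K$ of index $d$. Forgetting the action of $D$ defines the norm $N\colon K_j(D)\to K_j(K)$, and for $j\geqslant1$, this map is $d$ times an isomorphism. This was shown with $\ell$-adic coefficients, $\ell\neq p$, by Suslin and Yufryakov~\cite[Theorem~3]{SY}, and with $p$-adic coefficients, $p$ odd, by Hesselholt, Larsen, and Lindenstrauss~\cite[Theorem~A]{HLL}. Matsukawa~\cite[Theorem~1.1.1]{Mat} recently proved it integrally and for every $p$, and also constructed comparison maps over global fields.

These higher reduced norms are defined over $K$ and its finite extensions. In degrees one and two, there is a reduced norm for $D_E=D\otimes_KE$ over every field $E\supset K$; see~\cite{Sus87}. For a general central simple algebra, Merkurjev~\cite[Proposition~4]{Mer} showed that such a family of maps need not exist in degree three. Our first theorem extends the reduced norm of $D$ to all fields $E$ and all degrees.

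\begin{bigtheorem}\label{thm:A}
Let $K$ be a nonarchimedean local field or a global field without real places, and let $D$ be a central division algebra over $K$ of index $d$. For every field extension $E/K$ and every $j\geqslant0$, there is a canonical homomorphism
$$\Nrd\colon K_j(D_E)\longrightarrow K_j(E)$$
with the following properties.
\begin{enumerate}
\item It is natural in $E$, commutes with the transfer along finite extensions, and satisfies $d\cdot\Nrd=N$.
\item It is the Morita isomorphism if $E$ contains a finite extension of $K$ that splits $D$. The same holds for every splitting field $E$ if $K$ has positive characteristic, or if $K$ is local of residue characteristic prime to $d$.
\item If $E/K$ has finite transcendence degree $n$, then it is an isomorphism for $j\geqslant n+d-1$. If $K$ is local and $n=0$, then it is an isomorphism for all $j\geqslant1$.
\end{enumerate}
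\end{bigtheorem}

For $E=K$ local, this is the integral form of the theorems quoted above. We deduce the last sentence of~(3) from Matsukawa's comparison with \'etale $K$-theory, and use~\cite{Mat} nowhere else. If $d>1$, then no bound better than $j\geqslant n+1$ can hold in~(3), so the range is optimal for quaternion algebras.

One may ask which algebras admit such maps. Let $A$ be a central simple algebra over a field $F$. By a \emph{reduced norm for $A$ in degree $j$} we mean a homomorphism $K_j(A_E)\to K_j(E)$, defined for all field extensions $E/F$ and natural in $E$, that is the Morita isomorphism whenever $A_E$ is split. Our second theorem settles the existence question completely in positive characteristic.

\begin{bigtheorem}\label{thm:B}
Let $F$ be any field containing $\F_p$ or $\Q_p$, and let $A$ be a central simple $F$-algebra of degree $d$. In the second case, assume that $p\nmid d$. The following are equivalent.
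\begin{enumerate}
\item After adjoining to $F$ all roots of unity of order prime to $p$, the index of $A$ becomes a power of $p$.
\item The algebra $A$ has a reduced norm in every degree.
\item The algebra $A$ has a reduced norm in degree three.
\item For every $E/F$, the norm $N\colon K_3(A_E)\to K_3(E)$ annihilates the $d$-torsion.
\end{enumerate}
If they hold, then the reduced norm is unique in each degree, is $K_*(E)$-linear, commutes with transfers, and satisfies $d\cdot\Nrd=N$.
\end{bigtheorem}

The classical reduced norm is constructed by splitting the algebra and descending the determinant. Higher $K$-groups do not satisfy Galois descent in general, but they come close if only the constants are extended. We write $K_t^{\ind}$ for the cokernel of the map $K_t^M\to K_t$ from Milnor $K$-theory, and we consider three kinds of Galois extensions $\tilde k/k$:
\begin{enumerate}
\item[(I)] $k=\F_p$, and $\tilde k$ is an algebraic closure;
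\item[(II)] $k=\Q_p$, and $\tilde k=\Q_p^{\nr}$ is a maximal unramified extension;
\item[(III)] $k$ is algebraic over $\Q$ and not formally real, and $\tilde k$ is an algebraic closure.
\end{enumerate}

\begin{bigtheorem}\label{thm:C}
Let $G=\Gal(\tilde k/k)$, let $E$ be any field containing $k$, and let $\tilde E=E\otimes_k\tilde k$. For all $j\geqslant0$, the map $K_j(E)\to K_j(\tilde E)^G$ is an isomorphism in case~{\rm(I)}, and it becomes one after inverting $p$ in case~{\rm(II)}. In case~{\rm(III)}, there is a natural exact sequence
$$0\to H^1(G,K_{j+1}^{\ind}(\tilde E))\to K_j(E)\to K_j(\tilde E)^G\to0.$$
\end{bigtheorem}

In degree two, results of this kind go back to Suslin~\cite{Sus87}, Colliot-Th\'el\`ene~\cite{CT}, and Kahn~\cite{Kahn93}. Our proof combines the norm residue theorem with the divisibility theorem of Kahn~\cite{Kahn18} and a lemma of Tate.

Cases~(I) and~(II) give the existence statement in Theorem~\ref{thm:B}, and the converse comes from an explicit torsion class in $K_3$ of a symbol algebra. In case~(III), we identify $K_j(E)$ with the group of descent data in a groupoid whose objects are classified by $K_j(\tilde E)$ and whose automorphism groups are $K_{j+1}^{\ind}(\tilde E)$. A central simple $k$-algebra twists the descent condition by a cocycle, which may be chosen to consist of roots of unity. Roots of unity act trivially on the groupoid, so the twist disappears. This gives the map of Theorem~\ref{thm:A} in characteristic zero.

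Two questions remain open. If $K$ is a number field, or a $p$-adic field with $p\mid d$, then we do not know whether our map is the Morita isomorphism for \emph{every} splitting field. The difference is annihilated by $d$, and Remark~\ref{rem:defect} gives a formula for it. We also do not know whether Theorem~\ref{thm:A}~(3) holds for all $j\geqslant n+1$.

\section{The motivic filtration}\label{sec:motivic}

In this section, we collect the facts about the motivic cohomology of fields that we need. The following hold for every field $E$.

\smallskip
(F1) The spectrum $K(E)$ has a functorial descending filtration by $n$-connective spectra $F^nK(E)$, $n\geqslant0$, whose $n$th graded piece has homotopy groups $\pi_t=H^{2n-t}(E,\Z(n))$; see~\cite{FS,Lev}. These groups vanish for $t<n$, and $\pi_nF^nK(E)\to K_n(E)$ is the canonical map from $K_n^M(E)$. The Adams operations show that each differential in the associated spectral sequence is annihilated by a nonzero integer; compare~\cite[\S4]{Kahn18}.

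\smallskip
(F2) The map $H^b(E,\Z(n))\to H^b_{\et}(E,\Z(n))$ is an isomorphism for $b\leqslant n+1$. If $m$ is invertible in $E$, then $H^b(E,\Z/m(n))=H^b(E,\mu_m^{\otimes n})$ for $b\leqslant n$. If $E$ has characteristic $p$, then $H^b(E,\Z/p(n))=0$ for $b\neq n$, and $K_n^M(E)/p$ embeds in $\Omega^n_E$. See~\cite{Voe,GL1,GL2}.

\smallskip
We define $Y_j(E)=K(E)/F^{j+1}K(E)$. By~(F1),
\begin{equation}\label{eq:Y}
\pi_jY_j(E)=K_j(E)\qquad\text{and}\qquad\pi_{j+1}Y_j(E)=K_{j+1}^{\ind}(E).
\end{equation}
By~(F2), the spectrum $Y_j(E)/m$ has no homotopy above degree $2j$, and in characteristic $p$, the spectrum $Y_j(E)/p$ has none above degree $j$. Hence, $\pi_tY_j(E)$ is uniquely divisible for $t>2j$, and in characteristic $p$, it is uniquely $p$-divisible for $t>j$. All these functors commute with filtered colimits. We extend them to finite products of fields, and to filtered colimits of such products, in the evident way.

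\begin{lemma}\label{lem:finite}
If $E'$ is a Galois $E$-algebra with finite group $G'$, then
$$K_j(E)\longrightarrow\pi_j\big((\tau_{[j,2j+1]}Y_j(E'))^{hG'}\big)$$
is an isomorphism.
\end{lemma}

\begin{proof}
Let $C_n(E)$ be the cofiber of the map from the $n$th graded piece of $K(E)$ to its \'etale analogue. By~(F1) and~(F2), its homotopy lies in degrees $\leqslant n-2$. \'Etale motivic cohomology satisfies Galois descent. So on $n$th graded pieces, the cofiber of $Y_j(E)\to Y_j(E')^{hG'}$ is the fiber of $C_n(E)\to C_n(E')^{hG'}$, which again lies in degrees $\leqslant n-2$. As only $n\leqslant j$ occur, we find that $K_j(E)=\pi_j(Y_j(E')^{hG'})$.

The homotopy fixed points of $\tau_{<j}Y_j(E')$ lie in degrees $<j$. Those of the rational spectrum $\tau_{>2j+1}Y_j(E')$ lie in degrees $>2j+1$. So neither affects $\pi_j$.
\end{proof}

Let $\ell$ be a prime. We write $W=\Q_\ell/\Z_\ell$ and $W(i)$ for its Tate twists. We say that a field has \emph{enough constants at $\ell$} if it contains $\bar\Q$, or if it contains $\bar\F_p$ or $\Q_p^{\nr}$ for some $p\neq\ell$. Such a field contains all $\ell$-power roots of unity. For $\bar\Q$ and $\bar\F_p$, the next result is due to Kahn~\cite[Theorems~3.1 and~4.1]{Kahn18}, whose argument we follow.

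\begin{proposition}\label{prop:divisible}
Suppose that $E$ has enough constants at $\ell$.
\begin{enumerate}
\item For $b\leqslant n$, the Bockstein identifies $K_{b-1}^M(E)\otimes W(n-b+1)$ with the $\ell$-primary torsion subgroup of $H^b(E,\Z(n))$.
\item For $b<n$, the group $H^b(E,\Z(n))$ is $\ell$-divisible.
\item The spectral sequence of~{\rm(F1)} degenerates after localization at $\ell$. In particular, $K_t^M(E)_{(\ell)}\to K_t(E)_{(\ell)}$ is injective, and its cokernel is divisible.
\end{enumerate}
In characteristic $p$, parts~{\rm(2)} and~{\rm(3)} also hold for $\ell=p$.
\end{proposition}

\begin{proof}
We first show that $H^b(E,\Z(n))\otimes W=0$ for $b<n$. Let $\tilde k\subset E$ be the given field of constants, and let $k$ be $\Q$, $\F_p$, or $\Q_p$, respectively. A class $x\in H^b(E,\Z(n))$ comes from a smooth $k$-variety $U$. Its image in the finitely generated $\Z_\ell$-module $H^b_{\et}(U_{\tilde k},\Z_\ell(n))$ is Galois invariant, and we claim that all invariants are torsion.

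For $\tilde k=\bar\Q$ or $\bar\F_p$, this follows from Deligne's bounds on weights; see~\cite[Corollary~1.2]{Kahn18}. Let $\tilde k=\Q_p^{\nr}$. Pullback along an alteration of smooth varieties is injective on $\Q_\ell$-cohomology. So by~\cite[Theorem~6.5]{dJ}, we may assume that $U$ is the complement of a strict normal crossings divisor in a regular projective $\Z_p$-scheme. By absolute purity~\cite{Fuj} and proper base change, $H^b_{\et}(U_{\tilde k},\Q_\ell)$ is then an iterated extension of subquotients of groups $H^{b-a}_{\et}(Z_{\bar\F_p},\Q_\ell(-a))$ with $Z$ proper over $\F_p$ and $0\leqslant a\leqslant b$. These have weights $\leqslant b+a<2n$ by~\cite{Del}, and the claim follows.

Consequently, $x\otimes W$ maps to zero in $H^b(E,W(n))$. Now consider the exact sequence
$$0\to H^b(E,\Z(n))\otimes W\to H^b(E,W(n))\to H^{b+1}(E,\Z(n))[\ell^\infty]\to0.$$
We have shown that its first term vanishes, and by~(F2), its middle term is $K_b^M(E)\otimes W(n-b)$. This proves~(1). An abelian group $M$ with $M\otimes W=0$ and with divisible $\ell$-primary torsion is $\ell$-divisible, which proves~(2). For $\ell=p$ in characteristic $p$, part~(2) follows from~(F2).

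Finally, a differential with nonzero target starts from a group $H^b(E,\Z(n))$ with $b<n$. After localization at $\ell$, its image is therefore divisible and of finite exponent, and hence zero. This proves~(3).
\end{proof}

\section{Galois descent along extensions of constants}\label{sec:descent}

In this section, we prove Theorem~\ref{thm:C}. We let $\tilde k/k$ be as in~(I), (II), or~(III), and we let $k'$ range over its finite Galois subextensions.

\begin{lemma}\label{lem:tate}
Let $M$ be a discrete $G$-module. In cases~{\rm(I)} and~{\rm(II)}, the group $H^s(G,M\otimes W(i))$ vanishes if $\ell\neq p$, $s\geqslant1$, and $i\neq0$. In case~{\rm(III)}, it vanishes for all $\ell$ if $s\geqslant2$ and $i\neq1$.
\end{lemma}

\begin{proof}
In the first two cases, $G$ is procyclic of cohomological dimension one, so only $s=1$ matters, and $H^1$ is right exact on torsion modules. Since $M$ is a quotient of a sum of permutation modules, Shapiro's lemma reduces us to $H^1(G_1,W(i))$ with $G_1\subset G$ open. This group is $W/(u^i-1)W$, where $u\in\Z_\ell^\times$ is the value of the cyclotomic character on a generator of $G_1$. It vanishes because $u$ has infinite order. This argument is due to Tate.

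In case~(III), the group $G$ has cohomological dimension at most two~\cite[II.4.4]{Ser}, so the same reduction leaves us with $H^2(k_1,W(i))$ for $k_1/k$ finite. By continuity, we may assume that $k_1$ is a number field without real places. Corestriction is surjective on $H^2$, so we may further assume that $\mu_{2\ell}\subset k_1$. The field $k_\infty=k_1(\mu_{\ell^\infty})$ has $\ell$-cohomological dimension at most one~\cite[II.3.3]{Ser}, and $\Gamma=\Gal(k_\infty/k_1)$ is isomorphic to $\Z_\ell$. Hence,
$$H^2(k_1,W(i))=H^1(\Gamma,k_\infty^\times\otimes W(i-1)),$$
and this vanishes by Tate's argument.
\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $t>j$. The group $H^s(G,\pi_tY_j(\tilde E))$ vanishes for $s\geqslant1$ in case~{\rm(I)}, for $s\geqslant1$ after inverting $p$ in case~{\rm(II)}, and for $s\geqslant2$ in case~{\rm(III)}.
\end{proposition}

\begin{proof}
We localize at a prime $\ell$. In case~(I) with $\ell=p$, the module is uniquely divisible, and there is nothing to prove. In the remaining cases, we may assume that $E$ is finitely generated over $k$. Then $\tilde E$ is a finite product of fields with enough constants at $\ell$.

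By Proposition~\ref{prop:divisible}, the module $\pi_tY_j(\tilde E)_{(\ell)}$ has a finite $G$-stable filtration with quotients $H^b(\tilde E,\Z(n))_{(\ell)}$, where $n\leqslant j$ and $b=2n-t<n$. Each quotient is an extension of a rational vector space by $K_{b-1}^M(\tilde E)\otimes W(i)$ with $i=n-b+1\geqslant2$. Discrete rational modules have no higher cohomology, so Lemma~\ref{lem:tate} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Lemma~\ref{lem:finite} to $E\otimes_kk'$ and take the colimit over $k'$. This gives a spectral sequence with finitely many rows,
$$E_2^{s,t}=H^s(G,\pi_tY_j(\tilde E)),\qquad j\leqslant t\leqslant2j+1,$$
whose abutment in total degree $t-s=j$ is $K_j(E)$. In case~(I), and after inverting $p$ in case~(II), Proposition~\ref{prop:acyclic} shows that the rows $t>j$ are concentrated in $s=0$. So $K_j(E)=E_2^{0,j}$. In case~(III), these rows are concentrated in $s\leqslant1$. So the only terms in total degree $j$ are $E_2^{0,j}$ and $E_2^{1,j+1}$, and no nonzero differential enters or leaves them. The theorem follows from~\eqref{eq:Y}.
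\end{proof}

The factors of $E\otimes_kk'$ are permuted transitively by $G$. Therefore, the injectivity statements in cases~(I) and~(II) remain true if $\tilde E$ is replaced by a composite field $E\tilde k$.

\begin{addendum}\label{add:p}
If $E$ has characteristic $p$, and if $E'$ is any Galois $E$-algebra with finite group $G'$, then $K_j(E)_{(p)}\to K_j(E')^{G'}_{(p)}$ is an isomorphism.
\end{addendum}

\begin{proof}
This follows from Lemma~\ref{lem:finite}, since $\pi_tY_j(E')_{(p)}$ is rational for $t>j$.
\end{proof}

\begin{addendum}\label{add:data}
In case~{\rm(III)}, the canonical map
$$\rho\colon K_j(E)\longrightarrow\Des_j(E)=\colim_{k'}\,\pi_j\big((\tau_{[j,j+1]}Y_j(E\otimes_kk'))^{h\Gal(k'/k)}\big)$$
is an isomorphism.
\end{addendum}

\begin{proof}
The rows $t\geqslant j+2$ of the spectral sequence above contribute only to total degrees $\geqslant j+1$, so discarding them does not change $\pi_j$.
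\end{proof}

\section{Existence and nonexistence of reduced norms}\label{sec:classification}

In this section, we prove Theorem~\ref{thm:B}. We first construct the reduced norm and then exhibit the obstruction.

\begin{proposition}\label{prop:exist}
If $A$ satisfies condition~{\rm(1)} of Theorem~\ref{thm:B}, then it has a unique reduced norm in every degree. This map is $K_*(E)$-linear, commutes with transfers, and satisfies $d\cdot\Nrd=N$.
\end{proposition}

\begin{proof}
Let $B$ be a central simple algebra over a field $E$, and write $B\simeq M_r(B_0)$ with $B_0$ a division algebra of degree $e$. Under the Morita isomorphism $K_j(B)\simeq K_j(B_0)$, the norm $N_B$ corresponds to $r\cdot N_{B_0}$. If $e$ is a power of $p$, then we set
$$\mu_B=e^{-1}N_{B_0}\colon K_j(B)\longrightarrow K_j(E)[1/p].$$
The preceding observation shows that $\mu_B$ commutes with field extensions and transfers and that $\deg(B)\cdot\mu_B=N_B$. Moreover, $\mu_B$ is $K_*(E)$-linear, and it is given by the Morita isomorphism if $B$ is split.

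Let $k\subset F$ be $\F_p$ or $\Q_p$. For $k'$ large enough, all factors of $A_E\otimes_kk'$ have $p$-power index. So the maps $\mu_B$ and Theorem~\ref{thm:C} give
$$K_j(A_E)\to K_j(A_E\otimes_k\tilde k)^G\to K_j(\tilde E)^G[1/p]\simeq K_j(E)[1/p].$$
We next define a map to $K_j(E)_{(p)}$. If $k=\Q_p$, then we use $d^{-1}N$. If $k=\F_p$, then we choose a finite Galois splitting field $F'/F$ and use the Morita isomorphism and Addendum~\ref{add:p} to obtain
$$K_j(A_E)\to K_j(E\otimes_FF')^{\Gal(F'/F)}_{(p)}\simeq K_j(E)_{(p)}.$$
Both maps have all the properties in the statement. Indeed, this is clear for $d^{-1}N$, and for the others it may be checked after the injective extension of scalars used to define them. In particular, both are rationally equal to $d^{-1}N$. Since every abelian group $M$ is the fiber product of $M[1/p]$ and $M_{(p)}$ over $M\otimes\Q$, they combine to give the desired map to $K_j(E)$.

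For uniqueness, it suffices to find, for each prime $\ell$, a splitting field $E'/E$ such that $K_j(E)_{(\ell)}\to K_j(E')_{(\ell)}$ is injective. If $\ell\neq p$, then a splitting field of $p$-power degree over $E\tilde k$ will do. If $\ell=p$, then we take a Galois splitting field for $k=\F_p$, and one of degree prime to $p$ for $k=\Q_p$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $F$ be a field with enough constants at $\ell$, and let $A$ be a central simple $F$-algebra of degree $d$ whose index is divisible by $\ell$. There exist a finite extension $E/F$ and a class $z\in K_3(A_E)$ with $dz=0$ and $N(z)\neq0$. Moreover, $A$ has no reduced norm in degree three.
\end{proposition}

\begin{proof}
We choose a finite Galois splitting field of $A$. The fixed field of a Sylow $\ell$-subgroup does not split $A$, and it is joined to the splitting field by a tower of cyclic extensions of degree $\ell$. Let $E$ be the last field in this tower that does not split $A$. Then $A_E\simeq M_r(B)$, where $d=r\ell$, and where $B$ is a division algebra generated by $x$ and $y$ with
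$$x^\ell=a,\qquad y^\ell=b,\qquad yx=\zeta_1xy.$$
Here $a,b\in E^\times$, and $\zeta_s$ denotes a primitive $\ell^s$th root of unity, chosen so that $\zeta_{s+1}^\ell=\zeta_s$. Let $L=E(x)$, and let $\iota\colon K_*(L)\to K_*(B)$ and $i\colon K_*(E)\to K_*(B)$ be the extensions of scalars.

Let $O\subset E$ be $\bar\Q$, $\bar\F_p$, or the valuation ring of $\Q_p^{\nr}$, according to the constants of $F$. By rigidity and the $K$-theory of algebraically closed fields~\cite{Gab,Sus84}, the groups $K_1(O)$, $K_2(O)$, and $K_3(O)$ are $\ell$-divisible, and $K_2(O)$ has no $\ell$-torsion. We claim that
\begin{equation}\label{eq:relation}
\iota\{\zeta_1,x,b\}=i(w_1)\quad\text{for some }w_1\in K_3(O)\text{ with }\ell w_1=0.
\end{equation}
To see this, we regard $x$ and $y$ as variables and let $R_0=O[x^{\pm1}]$ and $R=R_0[y^{\pm1};\sigma]$, where $\sigma(x)=\zeta_1x$. The ring $R$ maps to $B$. Since $R_0$ is regular noetherian, there is an exact sequence of $K_*(O)$-modules~\cite[\S6]{Qui},~\cite{Gra}
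$$K_t(R_0)\xrightarrow{1-\sigma}K_t(R_0)\longrightarrow K_t(R)\xrightarrow{\ \partial\ }K_{t-1}(R_0)\xrightarrow{1-\sigma}K_{t-1}(R_0).$$
Let $\xi\in K_2(R)$ be the image of the symbol $\{x,y^\ell\}$ from the commutative subring $O[x^{\pm1},y^{\pm\ell}]$. The class $\partial\xi$ lies in $K_1(R_0)^\sigma=O^\times\times x^{\ell\Z}$, so it is divisible by $\ell$ in $K_1(R_0)$. Hence, $\partial(\{\zeta_1\}\xi)=0$, and $\{\zeta_1\}\xi$ comes from
$$K_3(R_0)=K_3(O)\oplus\{x\}K_2(O).$$
The action of $\sigma$ on this group is trivial, since $\{\zeta_1\}K_2(O)=0$, so it injects into $K_3(R)$. Its $\ell$-torsion lies in $K_3(O)$, and~\eqref{eq:relation} follows.

Now choose $w_s\in K_3(O)$ with $\ell w_{s+1}=w_s$, and put
$$z_s=\iota\{\zeta_{s+1},x,b\}-i(w_{s+1})\in K_3(B).$$
Then $z_0=0$ and $\ell z_{s+1}=z_s$. We have $N_B\circ\iota=\ell N_{L/E}$ and $N_B\circ i=\ell^2$. Moreover, $N_{L/E}(x)=\pm a$, and $\{\zeta_2,-1\}=0$ because $\zeta_2$ is a square. So
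$$N_B(z_1)=\ell\{\zeta_2,a,b\}-\ell^2w_2=\{\zeta_1,a,b\}.$$
By Proposition~\ref{prop:divisible}~(1) and~(3), this class corresponds, up to sign, to $\{a,b\}\otimes\zeta_1$ under an injection $K_2^M(E)\otimes W(1)\to K_3(E)$. The norm residue symbol identifies $K_2^M(E)\otimes W(1)$ with a twist of the $\ell$-primary Brauer group, and it takes $\{a,b\}\otimes\zeta_1$ to a generator of the subgroup spanned by $[B]$. Therefore, $N_B(z_1)\neq0$.

Write $d=u\ell^s$ with $\ell\nmid u$, and let $z\in K_3(A_E)$ correspond to $z_s$. Then $dz=0$, and $N(z)=rN_B(z_s)=uN_B(z_1)\neq0$.

Finally, suppose that $\nu$ is a reduced norm for $A$ in degree three. Since $L$ splits $A$, the map $d\nu-N$ takes values in the kernel of $K_3(E)\to K_3(L)$, which is annihilated by $\ell$. As $z$ is divisible by $\ell$, we conclude that $N(z)=d\nu(z)=\nu(dz)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
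By Proposition~\ref{prop:exist}, condition~(1) implies~(2), (4), and the last sentence of the theorem, and clearly~(2) implies~(3). The field $F\tilde k$ in~(1) has enough constants at every $\ell\neq p$. So if~(1) fails, then Proposition~\ref{prop:obstruction} shows that~(3) and~(4) both fail.
\end{proof}

Proposition~\ref{prop:obstruction} also shows that, over a field containing $\bar\Q$, only the split algebras have a reduced norm in degree three.

\section{Algebras defined over algebraic number fields}\label{sec:zero}

In this section, we construct the map of Theorem~\ref{thm:A} in characteristic zero. Let $\tilde k/k$ be as in case~(III), let $A$ be a central simple $k$-algebra of degree $d$, and let $E$ be a field containing $k$. We let $k'$ range over the finite Galois subextensions that split $A$, and write $G'=\Gal(k'/k)$ and $E'=E\otimes_kk'$.

For a ring $R$, let $\Pi_j(R)$ be the fundamental groupoid of the space $\Omega^{\infty+j}K(R)$. Its group of isomorphism classes is $K_j(R)$, and the automorphism group of each object is $K_{j+1}(R)$. Exact functors between categories of finitely generated projective modules induce functors between these groupoids, and natural isomorphisms induce natural isomorphisms, compatibly with composition. The definition of the product in $K$-theory gives the following rule. If $V$ is a finite dimensional $k'$-vector space and $\gamma\in\operatorname{GL}(V)$, then the automorphism $\gamma\otimes\mathrm{id}$ of the functor $V\otimes_{k'}-$ induces, at an object $x$ of $\Pi_j(E')$, the automorphism
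\begin{equation}\label{eq:product}
\pm\{\det\gamma\}\cdot[x]\in K_{j+1}(E').
\end{equation}

Let $P_j(E')$ be the quotient of $\Pi_j(E')$ in which two parallel morphisms are identified if they differ by a class in the image of $K_{j+1}^M(E')$. We define $P_j(A_{E'})$ in the same way, using the Morita isomorphism $K_{j+1}(A_{E'})\simeq K_{j+1}(E')$. The group $G'$ acts on both groupoids through the extension of scalars functors $g_*$.

A \emph{descent datum} is an object $x$ together with isomorphisms $\phi_g\colon g_*x\to x$ such that $\phi_{gh}=\phi_g\circ g_*\phi_h$. We let $\Des_j(A_E)$ be the colimit over $k'$ of the groups of isomorphism classes of descent data in $P_j(A_{E'})$. Extension of scalars defines a homomorphism
$$\rho_A\colon K_j(A_E)\longrightarrow\Des_j(A_E).$$
By~\eqref{eq:Y}, the groupoid $P_j(E')$ is the fundamental groupoid of $\Omega^{\infty+j}Y_j(E')$. So for $A=k$, this is the isomorphism $\rho$ of Addendum~\ref{add:data}.

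\begin{lemma}\label{lem:roots}
If $\zeta\in\tilde k$ is a root of unity and $x\in K_j(\tilde E)$, then $\{\zeta\}\cdot x$ vanishes in $K_{j+1}^{\ind}(\tilde E)$.
\end{lemma}

\begin{proof}
Multiplication by $\{\zeta\}$ induces a homomorphism $K_j^{\ind}(\tilde E)\to K_{j+1}^{\ind}(\tilde E)$, which is annihilated by the order of $\zeta$. Its domain is divisible by Proposition~\ref{prop:divisible}~(3).
\end{proof}

\begin{definition}
A \emph{framing} of $A$ over $k'$ consists of a simple left $A_{k'}$-module $V$, a generator $\omega$ of $\Lambda^d_{k'}V$, and, for each $g\in G'$, an $A$-linear and $g$-semilinear bijection $u_g\colon V\to V$ that fixes $\omega$.
\end{definition}

A framing over $k'$ induces one over every larger field. Since $g_*V\simeq V$, there is an $A$-linear and $g$-semilinear bijection of $V$, and it is unique up to a scalar. After enlarging $k'$ by finitely many $d$th roots, we can rescale these bijections so that they fix $\omega$. Thus, framings exist. For a framing, we have
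$$u_gu_h=c(g,h)\,u_{gh}\qquad\text{with}\qquad c(g,h)^d=1.$$
Given two framings, we may likewise enlarge $k'$ and find an isomorphism between the two modules that respects the generators $\omega$. Under this isomorphism, the two families $(u_g)$ differ by $d$th roots of unity.

\begin{proposition}\label{prop:untwist}
A framing determines an isomorphism $m\colon\Des_j(E)\to\Des_j(A_E)$. It is independent of the framing, and $N\circ m=d$.
\end{proposition}

\begin{proof}
The Morita equivalence $m_V=V\otimes_{k'}-$ induces an equivalence of groupoids $P_j(E')\to P_j(A_{E'})$, and $u_g$ defines a natural isomorphism $g_*m_V\to m_Vg_*$. To a family of isomorphisms $\phi_g\colon g_*x\to x$ we assign the family
$$g_*m_Vx\xrightarrow{\ u_g\ }m_Vg_*x\xrightarrow{\ m_V\phi_g\ }m_Vx.$$
This is an equivalence between the groupoids of such families. By~\eqref{eq:product}, the cocycle conditions for the two families differ by the classes $\pm\{c(g,h)\}\cdot[x]$ in $K_{j+1}^{\ind}(E')$. There are finitely many of these, and by Lemma~\ref{lem:roots}, they vanish after enlarging $k'$. So in the colimit, descent data correspond to descent data, and we obtain the isomorphism $m$. If the $u_g$ are multiplied by roots of unity, then the same argument shows that the resulting descent datum is unchanged in the colimit. Hence, $m$ is independent of the framing.

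The forgetful functor $N$ is multiplication by $d$ on $K_{j+1}(A_{E'})\simeq K_{j+1}(E')$. It therefore induces an equivariant functor $P_j(A_{E'})\to P_j(E')$ and a map $N\colon\Des_j(A_E)\to\Des_j(E)$. A basis of $V$ with exterior product $\omega$ identifies $Nm_V$ with the $d$-fold direct sum. Under this identification, $Nm(x,\phi)$ is obtained from the $d$-fold sum of $(x,\phi)$ by composing with the matrices of the $u_g$. These have determinant one, so they act trivially by~\eqref{eq:product}.
\end{proof}

We now define
\begin{equation}\label{eq:def}
\Nrd=\rho^{-1}\circ m^{-1}\circ\rho_A\colon K_j(A_E)\longrightarrow K_j(E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}~{\rm(1)} and~{\rm(2)}]
If $K$ has characteristic $p$, then $D$ is split by $K\bar\F_p$. In the local case this holds because $D$ has an unramified maximal subfield, and in the global case it is Tsen's theorem. So Proposition~\ref{prop:exist} applies.

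Suppose that $K$ has characteristic zero, and let $k$ be the algebraic closure of $\Q$ in $K$. It is not formally real. If $K$ is local, then $k$ is henselian and dense in $K$, so the two fields have the same absolute Galois group, and the same holds for the Brauer groups of their corresponding finite extensions. In both cases, therefore, $D\simeq A_K$ for a central division algebra $A$ over $k$, unique up to isomorphism. We define $\Nrd$ by~\eqref{eq:def}. It does not depend on the isomorphism $D\simeq A_K$, since the automorphisms of $D$ over $K$ are inner and act trivially on $K$-groups.

Extension of scalars along $E\to E_1$ commutes with the action of $G'$, the functor $m_V$, and the maps $u_g$, and it preserves the image of Milnor $K$-theory. The same holds for restriction of scalars if $E_1/E$ is finite, since the transfers in Milnor and Quillen $K$-theory are compatible. So $\Nrd$ is natural and commutes with transfers. Finally,
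$$\rho\circ N=N\circ\rho_A=N\circ m\circ\rho\circ\Nrd=d\cdot\rho\circ\Nrd$$
by Proposition~\ref{prop:untwist}. This proves~(1).

Let $k_1\subset E$ be a finite extension of $k$, embedded in $\tilde k$. A framing of $A$ restricts to a framing of $A_{k_1}$, and descent data restrict along $E\otimes_kk'\to E\otimes_{k_1}k'$, compatibly with $\rho$, $\rho_A$, and $m$. So $\Nrd$ is unchanged if we replace $(k,A)$ by $(k_1,A_{k_1})$. If $E$ contains a finite splitting field of $D$, then we may therefore assume that $A$ is split, say with simple module $V_0$. The framing with $V=V_0\otimes_kk'$ and $u_g=\mathrm{id}\otimes g$ then shows that $\Nrd$ is the Morita isomorphism.

Finally, let $K$ be a finite extension of $\Q_p$, and let $E$ be any splitting field. By~(1), the difference between $\Nrd$ and the Morita isomorphism is annihilated by $d$. The field $E\Q_p^{\nr}$ contains a finite splitting field of $D$, so the difference takes values in the kernel of $K_j(E)\to K_j(E\Q_p^{\nr})$. By case~(II) of Theorem~\ref{thm:C}, this kernel is $p$-primary torsion. So the difference vanishes if $p\nmid d$.
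\end{proof}

\begin{remark}\label{rem:defect}
Let $E$ be any splitting field of $A$, and let $V_0$ be a simple $A_E$-module. If we identify $V_0\otimes_kk'$ with $V\otimes_{k'}E'$, then $u_g$ becomes $b_g\cdot(\mathrm{id}\otimes g)$ for a unit $b_g$ of $E'$. As in the proof of Proposition~\ref{prop:untwist}, the difference between $\Nrd$ and the Morita isomorphism then takes $z$ to the class of the cocycle $g\mapsto\pm\{b_g\}\cdot z$ in
$$H^1(G,K_{j+1}^{\ind}(\tilde E))\subset K_j(E).$$
This class vanishes if $z$ comes from Milnor $K$-theory, and hence always for $j\leqslant2$. We do not know whether it vanishes in general.
\end{remark}

\section{Comparison with \'etale $K$-theory}\label{sec:iso}

In this section, we prove Theorem~\ref{thm:A}~(3). By a colimit argument, we may assume that $E$ is finitely generated over $K$, and we may also assume that $d\geqslant2$. We let $k=\F_p$ if $K$ has characteristic $p$, and we let $k$ be as in the preceding proof otherwise.

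For a presheaf of spectra $\mathcal F$ on the small \'etale site of $k$, we write $\HH(\mathcal F)$ for the global sections of its hypersheafification. Since $G$ has finite cohomological dimension, there is a strongly convergent spectral sequence
$$H^s\big(G,\colim_{k'}\pi_t\mathcal F(k')\big)\Longrightarrow\pi_{t-s}\HH(\mathcal F).$$
In particular, $\pi_j\HH(\mathcal F)$ depends only on $\tau_{\geqslant j}\mathcal F$. If $\mathcal F$ is bounded above, then $\HH(\mathcal F)$ is the colimit of the spectra $\mathcal F(k')^{h\Gal(k'/k)}$. We consider the presheaf $\mathcal K(k')=K(D_E\otimes_kk')$.

\begin{proposition}\label{prop:factor}
For $j\geqslant n+1$, the map $\Nrd$ is the composite of the canonical map $K_j(D_E)\to\pi_j\HH(\mathcal K)$ and an isomorphism.
\end{proposition}

\begin{proof}
We claim that $H^s(G,K_t^M(\tilde E))=0$ for $s\geqslant1$ and $t\geqslant n+2$. In characteristic zero, $\tilde E$ is a finite product of fields of transcendence degree $n$ over an algebraically closed field. So $K_t^M(\tilde E)$ and $K_{t-1}^M(\tilde E)$ are divisible by~(F2), and Proposition~\ref{prop:divisible}~(1) shows that $K_t^M(\tilde E)$ is uniquely divisible.

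In characteristic $p$, the factors of $\tilde E$ have $\ell$-cohomological dimension and $p$-rank at most $n+1$. So $K_t^M(\tilde E)$ is divisible and without $p$-torsion by~(F2). Its $\ell$-primary torsion is $K_{t-1}^M(\tilde E)\otimes W(1)$, and the claim follows from Lemma~\ref{lem:tate}.

The Morita isomorphism identifies the $G$-module $\colim_{k'}\pi_t\mathcal K(k')$ with $K_t(\tilde E)$, which is an extension of $K_t^{\ind}(\tilde E)=\pi_tY_{t-1}(\tilde E)$ by $K_t^M(\tilde E)$. So for $t\geqslant j+1$, the claim and Proposition~\ref{prop:acyclic} show that $H^s(G,K_t(\tilde E))$ vanishes for $s\geqslant1$ in characteristic $p$, and for $s\geqslant2$ in characteristic zero.

In characteristic $p$, it follows that $\pi_j\HH(\mathcal K)=K_j(\tilde E)^G$, which is $K_j(E)$ by Theorem~\ref{thm:C}. The resulting map $K_j(D_E)\to K_j(E)$ is $\Nrd$, since the two agree after extension of scalars to $\tilde E$.

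In characteristic zero, we consider the map from $\tau_{\geqslant j}\mathcal K(k')$ to the two-stage spectrum associated with $P_j(A_{E'})$. In the colimit over $k'$, its fiber has homotopy groups $K_{j+1}^M(\tilde E)$ in degree $j+1$ and $K_t(\tilde E)$ in degrees $t\geqslant j+2$. By the vanishing just proved, $\HH$ of this fiber is $(j+1)$-connective. Hence, $\pi_j\HH(\mathcal K)\to\Des_j(A_E)$ is an isomorphism, and the statement follows from~\eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}~{\rm(3)}]
Both ranges in the statement lie in $j\geqslant n+1$, so it suffices to show that $K_j(D_E)\to\pi_j\HH(\mathcal K)$ is an isomorphism. We use the following observation. If a presheaf $\mathcal F$ admits a map to a hypersheaf that induces isomorphisms on the homotopy groups of all sections in degrees $\geqslant j$, then $\pi_j\mathcal F(k)\to\pi_j\HH(\mathcal F)$ is an isomorphism.

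By Quillen's theorem~\cite[\S8]{Qui}, the presheaf $\mathcal K$ is a retract of $k'\mapsto K(X\otimes_kk')$, where $X$ is a Severi--Brauer variety of dimension $d-1$ over $E$. Put $c=n+d+1$. The residue fields of $X\otimes_kk'$ have cohomological dimension at most $c$, and in characteristic $p$, they have $p$-rank at most $c-1$. Under these conditions, Clausen and Mathew~\cite[Theorems~1.2 and~1.3]{CM} show that \'etale $K$-theory is a hypersheaf on $X$ and that
$$K_j(X\otimes_kk')\longrightarrow K_j^{\et}(X\otimes_kk')$$
is an isomorphism for $j\geqslant c-2=n+d-1$. The observation applies to $k'\mapsto K(X\otimes_kk')$, and passing to the retract proves the first statement.

Now let $K$ be local and $n=0$. Then $D_E\otimes_kk'$ is a product of central simple algebras over local fields. For such an algebra $B$, let $K^{\et}(B)$ be the global sections of the hypersheafification of $L\mapsto K(B_L)$ on the small \'etale site of its center. Building on~\cite{SY} and~\cite{HLL}, Matsukawa~\cite[Lemma~1.1.5]{Mat} proves that $K_j(B)\to K_j^{\et}(B)$ is an isomorphism for all $j\geqslant1$. So the observation applies to $\mathcal K$ for $j\geqslant1$.
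\end{proof}

\begin{remark}
If $d>1$ and $E=K(t_1,\dots,t_n)$, then $\Nrd$ is not surjective in degree $n$. Indeed, the iterated residue $\partial\colon K_n(E)\to K_0(K)=\Z$ and its analogue for $D$ commute with $N$, and $N(K_0(D))=d^2\Z$. Since $d\cdot\Nrd=N$, the map $\partial\circ\Nrd$ takes values in $d\Z$, whereas $\partial\{t_1,\dots,t_n\}=\pm1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces}, Invent. Math. \textbf{71} (1983), 1--20.

\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

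\bibitem{FS} E.~M.~Friedlander and A.~Suslin, \emph{The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 773--875.

\bibitem{Fuj} K.~Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 153--183.

\bibitem{Gab} O.~Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. \textbf{126} (1992), 59--70.

\bibitem{GL1} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000), 459--493.

\bibitem{GL2} T.~Geisser and M.~Levine, \emph{The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky}, J. Reine Angew. Math. \textbf{530} (2001), 55--103.

\bibitem{Gra} D.~R.~Grayson, \emph{The $K$-theory of semilinear endomorphisms}, J. Algebra \textbf{113} (1988), 358--372.

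\bibitem{HLL} L.~Hesselholt, M.~Larsen, and A.~Lindenstrauss, \emph{On the $K$-theory of division algebras over local fields}, Invent. Math. \textbf{219} (2020), 281--329.

\bibitem{Kahn93} B.~Kahn, \emph{Descente galoisienne et $K_2$ des corps de nombres}, $K$-Theory \textbf{7} (1993), 55--100.

\bibitem{Kahn18} B.~Kahn, \emph{Divisibility properties of motivic cohomology}, arXiv:1801.06010.

\bibitem{Lev} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008), 217--267.

\bibitem{Mat} H.~Matsukawa, \emph{Twisted $K$-theory and reduced norms over global and higher local fields}, arXiv:2611.29825.

\bibitem{Mer} A.~S.~Merkurjev, \emph{$K$-theory of simple algebras and algebraic groups}, Proc. Sympos. Pure Math. \textbf{58}, Part~1 (1995), 65--83.

\bibitem{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. \textbf{341} (1973), 85--147.

\bibitem{Ser} J.-P.~Serre, \emph{Galois Cohomology}, Springer, Berlin, 1997.

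\bibitem{Sus84} A.~A.~Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

\bibitem{Sus87} A.~A.~Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory \textbf{1} (1987), 5--29.

\bibitem{SY} A.~A.~Suslin and A.~V.~Yufryakov, \emph{$K$-theory of local division algebras}, Soviet Math. Dokl. \textbf{33} (1986), 794--798.

\bibitem{Voe} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
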